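\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\claim}[2]{\medskip\noindent\textbf{Claim #1.} \emph{#2}}
\newenvironment{claimproof}[1]
  {\begin{trivlist}\item[]\textit{Proof of Claim #1.}}
  {\hfill$\diamond$\end{trivlist}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{\sc Finitely Many Siblings: Three Constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $k\ge1$ we construct a countable poset of dimension two and width three, a countable permutation graph, and a countable tournament, each with exactly $k$ siblings. Thus Thomass\'e's conjecture, which holds for one linear order, fails for two.
\end{abstract}

\section{Introduction}

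An \emph{embedding} of one relational structure in another is an isomorphism onto an induced substructure. Two structures are \emph{siblings} if each embeds in the other. Finite siblings are isomorphic, but infinite ones need not be, and so one may ask how many siblings a structure has. We always count them up to isomorphism, and we include the structure itself.

Thomass\'e~\cite{thomasse} conjectured that a countable relation has $1$, $\aleph_0$ or $2^{\aleph_0}$ siblings. In particular, the number should be one or infinite. Bonato and Tardif~\cite{bt} conjectured the same alternative for trees. It was proved for linear orders by Laflamme, Pouzet and Woodrow~\cite{lpw}, for countable cographs by Hahn, Pouzet and Woodrow~\cite{hpw}, for countable $N$-free posets by Abdi~\cite{abdi}, and for countable $\aleph_0$-categorical structures by Laflamme, Pouzet, Sauer and Woodrow~\cite{lpsw}. In general, however, it is false. Abdi, Laflamme, Tateno and Woodrow~\cite{altw}, completing work from Tateno's thesis, built locally finite trees with any prescribed finite number of siblings, and adapted these trees to obtain posets.

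The first three positive results all concern structures that can be described by two linear orders. Following Cameron~\cite{cameron}, we call a set with two linear orders a \emph{permutation}, and we think of the orders as running from left to right and from bottom to top. The intersection of the two orders is a poset, and the posets obtained in this way are those of \emph{dimension} at most two. Joining two points whenever the orders disagree on them gives the \emph{inversion graph}, and the graphs obtained in this way are the \emph{permutation graphs}. Chains and $N$-free posets have dimension at most two, and cographs are permutation graphs. By contrast, a tree that is a permutation graph must be a caterpillar, so the branching trees of~\cite{altw} are far from this setting. As far as we know, the conjecture has remained undecided for permutations, for permutation graphs, for posets of dimension two, for posets of finite width, and for tournaments.

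We settle all five cases in the negative. For each $k\ge1$ we construct:
\begin{itemize}
\item a countable union of three increasing sequences such that the permutation, its poset and its inversion graph each have exactly $k$ siblings (Theorem~\ref{thm-perm}), and
\item a countable tournament with exactly $k$ siblings (Theorem~\ref{thm-tour}).
\end{itemize}
Apart from standard facts about free groups, the proofs are self-contained.

Both constructions use inflations. To \emph{inflate} a point is to replace it by a structure whose points all relate to the rest exactly as the original point did. To \emph{double} a point of a permutation is to inflate it by two points in increasing order. We refer to the original points as \emph{sites}, so that after some doubling each site holds one or two points. Two points at the same site are nonadjacent in the inversion graph and have the same neighbours.

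The examples will have almost no self-embeddings other than translations by a free group, and the only freedom left to a sibling will be the choice of which sites are doubled. We therefore begin with the corresponding question about subsets of the group, where no geometry is needed.

\section{Construction \#1: A Subset of a Free Group}\label{sec-set}

Throughout, $k\ge1$ is fixed and $\Lambda$ is the free group on $a$ and $b$. The elements $g_i=b^{-i}ab^{i}$, for $i\ge1$, freely generate a subgroup $\Gamma$. Let $\Gamma_i$ be the subgroup generated by $g_1,\dots,g_i$, with $\Gamma_0=\{1\}$. A \emph{translate} of $B\subseteq\Lambda$ is a set $\gamma B$ with $\gamma\in\Lambda$. We call two subsets of $\Lambda$ siblings if each contains a translate of the other.

Two sets $C$ and $D$ are \emph{close} if their symmetric difference $C\sd D$ is finite, and in that case we write
\[
[C:D]=|C\setminus D|-|D\setminus C|.
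\]
This index is unchanged when both sets are translated by the same element, and it satisfies $[C:D]+[D:E]=[C:E]$.

We seek a set whose finite alterations can be undone by translations, up to a residue modulo $k$. The idea of absorbing finite changes by symmetries comes from Tateno's trees~\cite{altw}. Sets that are close to all of their translates are the almost invariant sets of the theory of ends of groups (see Stallings~\cite{stallings}).

\begin{proposition}\label{prop-set}
There is a set $A\subseteq\Gamma$ for which the following hold, where $\A$ denotes the family of subsets of $\Gamma$ that are close to $A$.
\begin{enumerate}
\item[(i)] If $C\in\A$ and $\gamma\in\Gamma$, then $\gamma C\in\A$.
\item[(ii)] For $C,D\in\A$, we have $\gamma C=D$ for some $\gamma\in\Gamma$ if and only if $k$ divides $[C:D]$.
\item[(iii)] Both $A$ and $\Gamma\setminus A$ are infinite.
\end{enumerate}
\end{proposition}

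\begin{proof}
There are countably many ordered pairs of finite subsets of $\Gamma$, and each such pair lies in $\Gamma_i$ for all large $i$. By padding with the pair $(\emptyset,\emptyset)$, we can therefore list all of them as $(E_1,F_1),(E_2,F_2),\dots$ in such a way that $E_i\cup F_i\subseteq\Gamma_{i-1}$.

We define $A\cap\Gamma_i$ by induction, starting with $1\notin A$. Suppose that $A\cap\Gamma_{i-1}$ is known. This determines the integer $[A\sd E_i:A\sd F_i]$. If that integer is not divisible by $k$, replace $(E_i,F_i)$ by $(\emptyset,\emptyset)$. Now require that
\begin{equation}\label{eq-rule}
x\in A\sd E_j\iff g_jx\in A\sd F_j
\qquad(x\in\Gamma_i,\ 1\le j\le i).
\end{equation}
The graph on $\Gamma_i$ with edges $\{x,g_jx\}$, for $j\le i$, is a tree, and $\Gamma_{i-1}$ induces a subtree. Each edge carries exactly one of the conditions~\eqref{eq-rule}, and this condition determines whether either end lies in $A$ once the other end is known. The conditions on the subtree hold by induction. Hence there is exactly one way to extend $A$ to $\Gamma_i$.

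The resulting set satisfies $g_i(A\sd E_i)=A\sd F_i$ for every $i$. In particular $g_iA$ is close to $A$, and (i) follows.

For $C\in\A$ and $\gamma\in\Gamma$ we have
\[
[\gamma C:C]=[\gamma C:\gamma A]+[\gamma A:A]+[A:C]=[\gamma A:A].
\]
It follows that $\gamma\mapsto[\gamma A:A]$ is a homomorphism from $\Gamma$ to $\mathbb{Z}$. Taking $C=A\sd E_i$ shows that its value on $g_i$ is $[A\sd F_i:A\sd E_i]$, which is a multiple of $k$. This proves one direction of (ii). Conversely, if $k$ divides $[C:D]$, then the pair $(A\sd C,A\sd D)$ occurs in the list, say in position $i$, and was not replaced. Thus $g_iC=D$.

Finally, at least one of $A$ and $\Gamma\setminus A$ is infinite. Move $k$ elements from an infinite one to the other. By (ii), this produces a translate of the other set that properly contains it, so that set is infinite too.
\end{proof}

From now on $A$ denotes this set.

\begin{theorem}\label{thm-set}
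Up to translation, the set $A$ has exactly $k$ siblings among the subsets of $\Lambda$.
\end{theorem}

\begin{proof}
Note first that an element of $\Lambda$ that translates a nonempty subset of $\Gamma$ into $\Gamma$ must itself lie in $\Gamma$.

Suppose that $\gamma A\subseteq B$ and $\eta B\subseteq A$. Then $\eta\gamma A\subseteq\eta B\subseteq A$, so $\eta\gamma\in\Gamma$. By (i), the set $\eta\gamma A$ is close to $A$, and hence $\eta B\in\A$. Thus every sibling of $A$ has a translate in $\A$.

Conversely, let $C\in\A$. By (iii) we can make $[C:A]$ divisible by $k$ by adding finitely many elements of $\Gamma$ to $C$, and also by removing finitely many. By (ii), $C$ therefore lies between two translates of $A$, so it is a sibling of $A$.

By (ii) and our first remark, two members of $\A$ are translates of each other precisely when their indices relative to $A$ agree modulo $k$. By (iii), every residue occurs.
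\end{proof}

\section{Grids and Ordered Groups}\label{sec-grid}

A free group admits a linear order that is invariant under multiplication on both sides (Neumann~\cite{neumann}). Fix such an order $\le$ on $\Lambda$, and set
\[
t_1=(ab)^{-1},\qquad t_2=b,\qquad t_3=a,\qquad\text{so that}\quad t_3t_2t_1=1.
\]

We divide the plane into four columns, numbered from left to right, and four rows, numbered from bottom to top. Ten of the sixteen cells are used, as shown in Figure~\ref{fig-grid}. The cell $D_i$ lies in column $i$ and row $i$, the cell $U_i$ in column $i$ and row $i+1$, and the cell $L_i$ in column $i+1$ and row $i$.

\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|c|c|}\hline
   &    &U_3&D_4\\\hline
   &U_2&D_3&L_3\\\hline
U_1&D_2&L_2&   \\\hline
D_1&L_1&   &   \\\hline
\end{array}
\]
\caption{The grid. Each named cell holds an increasing copy of $\Lambda$.}
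\label{fig-grid}
\end{figure}

For every $g\in\Lambda$ these cells contain points $d_i(g)$, $u_i(g)$ and $\ell_i(g)$ respectively, which are placed as follows.
\begin{itemize}
\item Each of the three has horizontal coordinate $g$. A column is ordered by this coordinate, and ties are broken in the order $d,u,\ell$ from left to right.
\item The points $d_i(g)$ and $u_i(g)$ have vertical coordinate $g$, while $\ell_i(g)$ has vertical coordinate $gt_i$. A row is ordered by this coordinate, and ties are broken in the order $u,\ell,d$ from bottom to top.
\end{itemize}
For $B\subseteq\Lambda$, let $\Psi(B)$ be the permutation obtained from this one by doubling $d_1(g)$ for every $g\in B$.

Every cell is increasing, because the order on $\Lambda$ is right invariant. Because it is left invariant, replacing each argument $g$ by $\gamma g$ preserves both orders on the sites. We call this map \emph{translation by $\gamma$}. It induces an embedding of $\Psi(B)$ in $\Psi(B')$ when $\gamma B\subseteq B'$, and an isomorphism when $\gamma B=B'$.

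Write $\sim$ for adjacency in the inversion graph. Two cells that share neither a row nor a column are joined completely or not at all. Between two cells that share a row or column, adjacency is decided by comparing a single coordinate. Consequently:
\begin{equation}\label{eq-nested}
\text{the points of one cell have nested neighbourhoods in any other cell.}
\end{equation}
For $i=1,2,3$, the rules for breaking ties give
\begin{equation}\label{eq-adj}
\begin{aligned}
d_i(g)\sim u_i(h)&\iff h<g,
&\qquad u_i(g)\sim d_{i+1}(h)&\iff h<g,\\
d_{i+1}(g)\sim\ell_i(h)&\iff g\le h,
&\qquad \ell_i(g)\sim d_i(h)&\iff gt_i\le h.
\end{aligned}
\end{equation}

Murphy and Vatter~\cite{mv} showed that points winding around a cycle of cells produce infinite antichains of finite permutations. Here cycles serve a related purpose, which is to leave an embedding no slack.

\begin{lemma}\label{lem-squeeze}
Let $\varphi$ be an embedding of the inversion graph of $\Psi(B)$ in that of $\Psi(B')$ which maps every cell into itself. Then $\varphi$ acts on sites as translation by some $\gamma\in\Lambda$, and $\gamma B\subseteq B'$.
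\end{lemma}

\begin{proof}
Choose one point at each site of $\Psi(B)$. Define maps $\delta_i,\mu_i,\lambda_i$ from $\Lambda$ to itself by declaring that the chosen points at $d_i(g)$, $u_i(g)$ and $\ell_i(g)$ are sent to the sites $d_i(\delta_i(g))$, $u_i(\mu_i(g))$ and $\ell_i(\lambda_i(g))$.

Take $h=g$ in the first three equivalences of~\eqref{eq-adj}, and $h=gt_i$ in the last. Since $\varphi$ preserves both adjacency and nonadjacency, we obtain
\begin{equation}\label{eq-ineq}
\delta_i(g)\le\mu_i(g)\le\delta_{i+1}(g)\le\lambda_i(g)
\qquad\text{and}\qquad
\lambda_i(g)\,t_i\le\delta_i(gt_i).
\end{equation}
In particular $\delta_1\le\delta_2\le\delta_3\le\delta_4$ pointwise, and $\delta_{i+1}(g)t_i\le\delta_i(gt_i)$. Therefore
\[
\delta_4(g)=\delta_4(g)\,t_3t_2t_1
\le\delta_3(gt_3)\,t_2t_1
\le\delta_2(gt_3t_2)\,t_1
\le\delta_1(g)\le\delta_4(g),
\]
and equality holds throughout.

It follows that all of the maps $\delta_i$ and $\mu_i$ are equal to a single map $f$. The first two inequalities in the last display, now equalities, say that $f(ga)=f(g)a$ and $f(gab)=f(ga)b$ for every $g$. Hence $f(g)=\gamma g$, where $\gamma=f(1)$. By~\eqref{eq-ineq}, we also have $\lambda_i=f$.

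The element $\gamma$ can be read off from the image of $u_1(1)$, so it does not depend on which points were chosen at the doubled sites. For $g\in B$, both points at $d_1(g)$ are therefore sent to the site $d_1(\gamma g)$. Thus $\gamma g\in B'$.
\end{proof}

\section{Construction \#2: Three Increasing Sequences}\label{sec-perm}

Lemma~\ref{lem-squeeze} assumes that the cells are preserved. To force this we add a \emph{frame}, consisting of points $x_i$ and $z_i$ for all $i\in\mathbb{Z}$. Extend the grid by empty columns and rows so that both are indexed by $\mathbb{Z}$, and place the new points as follows:
\[
\begin{array}{ll}
\text{from left to right:}&\dots,\ \text{column }i,\ x_{i+1},\ z_i,\ \text{column }i+1,\ \dots\\[2pt]
\text{from bottom to top:}&\dots,\ \text{row }i,\ z_{i+1},\ x_i,\ \text{row }i+1,\ \dots
\end{array}
\]
Then double $x_i$ for every $i$ in the set
\[
S=\{4^j: j\ge2\}\cup\{-2\cdot4^j: j\ge2\}.
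\]
We write $\Pi(B)$ for the permutation obtained from $\Psi(B)$ in this way, $P(B)$ for its poset, and $G(B)$ for its inversion graph. Translations extend to $\Pi(B)$ by fixing the frame.

The points of $\Pi(B)$ fall into three increasing sequences:
\begin{itemize}
\item $X$, consisting of the points $x_i$ and the cells $U_i$;
\item $Y$, consisting of the cells $D_i$;
\item $Z$, consisting of the points $z_i$ and the cells $L_i$.
\end{itemize}

Within the frame, $x_i\sim z_j$ precisely when $|i-j|\le1$. Put $(p_i,q_i)=(x_i,z_i)$ for even $i$ and $(p_i,q_i)=(z_i,x_i)$ for odd $i$. The sites of the frame then form a two-way infinite ladder, with \emph{rungs} $p_iq_i$ and \emph{rails} $\cdots p_ip_{i+1}\cdots$ and $\cdots q_iq_{i+1}\cdots$. Its doubled sites are the $p_i$ with $i\in S$.

Each point in a cell has exactly two neighbours in the frame:
\begin{equation}\label{eq-frame}
x_i,z_i\ \text{ for }D_i,\qquad
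z_i,z_{i+1}\ \text{ for }U_i,\qquad
x_i,x_{i+1}\ \text{ for }L_i.
\end{equation}

\begin{proposition}\label{prop-rigid}
Every embedding $\varphi$ of $G(B)$ in $G(B')$ sends each point of the frame to its own site. It acts on the remaining sites as translation by some $\gamma\in\Lambda$ with $\gamma B\subseteq B'$.
\end{proposition}

\begin{proof}
Choose one point at each site of the frame of $G(B)$. These points induce a ladder $H$, whose vertices we again call $p_i$ and $q_i$. We locate the two ends of $\varphi(H)$ first, and then its middle.

\claim{\ref{prop-rigid}.a}{Only finitely many vertices of $H$ are sent into cells.}

\begin{claimproof}{\ref{prop-rigid}.a}
Suppose otherwise. Only eight points of the frame have neighbours in cells, and every vertex of $H$ has degree three. Hence all but finitely many of the vertices sent into cells have all of their neighbours sent into cells as well. Infinitely many edges of $H$ are therefore mapped into the union of the cells. Since the degrees are bounded, these edges include an infinite induced matching. Cells contain no edges and there are only ten of them, so two edges of the matching are mapped between the same two cells. This contradicts~\eqref{eq-nested}.
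\end{claimproof}

\claim{\ref{prop-rigid}.b}{If $|i|$ is large enough, then $p_i$ and $q_i$ are sent to their own sites.}

\begin{claimproof}{\ref{prop-rigid}.b}
We treat $i\to\infty$, as the argument for $i\to-\infty$ is identical. No two vertices of $H$ have the same neighbours, so no two are sent to the same site. By the previous claim, for some $N$ the map $\varphi$ induces an embedding $\psi$ of the half-ladder $\{p_i,q_i:i\ge N\}$ in the ladder of sites.

The rungs are the only edges of a ladder that lie on two $4$-cycles. Thus for $i>N$ the map $\psi$ sends rungs to rungs, and it sends consecutive rungs to consecutive rungs. As it is injective, it sends rung $i$ to rung $\varepsilon i+c$, for fixed $\varepsilon=\pm1$ and $c\in\mathbb{Z}$, and it sends each rail into a rail.

Let $i\in S$ be large. The second point at the site $p_i$ is adjacent to $p_{i-1}$, $p_{i+1}$ and $q_i$. The images of these three vertices have no neighbours in the cells, and their common neighbours all lie at the site $\psi(p_i)$. This site must therefore be doubled. In other words, $\psi(p_i)=p_{\varepsilon i+c}$ and $\varepsilon i+c\in S$.

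Distinct members of $S$ differ in absolute value by a factor of at least two, so $\varepsilon i+c=i$ for all large $i\in S$. Hence $\varepsilon=1$ and $c=0$, and $\psi$ preserves each rail.
\end{claimproof}

\claim{\ref{prop-rigid}.c}{Every vertex of $H$ is sent to its own site.}

\begin{claimproof}{\ref{prop-rigid}.c}
Give level $i$ to the points at $x_i$ and $z_i$ and to those in $D_i$. Give level $i+\frac12$ to the points in $U_i$ and $L_i$. The neighbours of a point of $D_i$ lie among $x_i$, $z_i$, $U_{i-1}$, $U_i$, $L_{i-1}$ and $L_i$, so an edge at such a point changes the level by at most $\frac12$. An edge between $U_i$ and $L_j$ requires $|i-j|\le1$. Together with~\eqref{eq-frame} and the description of the ladder, this shows that no edge changes the level by more than $1$.

For large $N$, the image of the path $p_{-N}\cdots p_N$ is a path with $2N$ edges from the site $p_{-N}$ to the site $p_N$. Each of its edges must raise the level by exactly $1$. It therefore visits only integer levels and avoids the cells $D_i$, so it stays in the frame. There, the only neighbouring site of $p_i$ on the next level is $p_{i+1}$. The same argument applies to the other rail.
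\end{claimproof}

Since $H$ was chosen arbitrarily, every point of the frame is sent to its own site. Consequently any point $v$ is adjacent to the same sites of the frame as $\varphi(v)$ is. A point of the frame is adjacent to three such sites, while a point in a cell is adjacent to two, and by~\eqref{eq-frame} these two determine the cell. Thus $\varphi$ maps every cell into itself, and Lemma~\ref{lem-squeeze} completes the proof.
\end{proof}

We can now count siblings. Let $R(B)$ stand for any one of $\Pi(B)$, $P(B)$ and $G(B)$. The graph $G(B)$ is the incomparability graph of $P(B)$, so every embedding of $R(B)$ in $R(B')$ is an embedding of $G(B)$ in $G(B')$. Proposition~\ref{prop-rigid} and the existence of translations therefore give the following three facts.
\begin{itemize}
\item[(R1)] $R(B)$ embeds in $R(B')$ if and only if $B'$ contains a translate of $B$.
\item[(R2)] $R(B)$ is isomorphic to $R(B')$ if and only if $B'$ is a translate of $B$.
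\item[(R3)] Every substructure of $R(B)$ that contains a copy of $R(B)$ is isomorphic to $R(C)$ for some $C\subseteq B$.
\end{itemize}
For (R2), observe that a surjective embedding must reach both points of every doubled site. For (R3), observe that a copy of $R(B)$ contains the whole frame and meets every site, so it can only omit single points from doubled sites of $D_1$.

Every sibling of $R(A)$ is isomorphic to a substructure of $R(A)$ that contains a copy of $R(A)$. By (R1)--(R3), the siblings of $R(A)$ up to isomorphism correspond bijectively to the siblings of the set $A$ up to translation. Theorem~\ref{thm-set} counts the latter, and we arrive at our main result.

\begin{theorem}\label{thm-perm}
For every $k\ge1$, each of the following countable structures has exactly $k$ siblings:
\begin{enumerate}
\item[(i)] the permutation $\Pi(A)$, which is a union of three increasing sequences;
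\item[(ii)] the poset $P(A)$, which has dimension two and width three;
\item[(iii)] the graph $G(A)$, which is a connected, $3$-colourable permutation graph.
\end{enumerate}
\end{theorem}

Reversing one of the two orders of $\Pi(A)$ gives a poset whose comparability graph is $G(A)$, and the same argument applies to it. So there is also a poset of dimension two with exactly $k$ siblings in which no chain has more than three elements.

\section{Construction \#3: Tournaments}\label{sec-tour}

A tournament can record adjacency between two sets of vertices by the directions of its arcs. However, an embedding need not respect these sets, so we mark them by inflating.

An \emph{interval} of a tournament is a set $I$ of vertices such that each vertex outside $I$ either beats all of $I$ or is beaten by all of $I$. A tournament on $m$ vertices is \emph{simple} if it has no interval $I$ with $1<|I|<m$. A simple tournament on at least three vertices has no vertex that is beaten by all of the others.

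The probability that a random tournament on $m$ vertices is not simple is at most
\[
\sum_{s=2}^{m-1}\binom{m}{s}2^{-(s-1)(m-s)}.
\]
The probability that it has a transitive subtournament on $s=\lceil m/3\rceil$ vertices is at most $m^s2^{-s(s-1)/2}$. Both quantities tend to $0$, and each isomorphism class has probability at most $m!\,2^{-m(m-1)/2}$. Hence we may fix pairwise nonisomorphic simple tournaments $T_X$, $T_Y$ and $T_Z$, on the same number $m\ge3$ of vertices, none of which can be covered by three transitive subtournaments.

Define a tournament $K$ on the points of $\Pi(\emptyset)$ as follows. Within each of $X$, $Y$ and $Z$, arcs run from left to right. If $v$ lies in an earlier member of the list $X,Y,Z$ than $w$ does, then $v$ beats $w$ precisely when $v\sim w$.

Inflate each point of $X$ by $T_X$, each point of $Y$ by $T_Y$, and each point of $Z$ by $T_Z$, and call these copies \emph{cores}. Finally, for every $g\in B$, add a vertex $e_g$ that is beaten by the core at $d_1(g)$ and relates to all other vertices as this core does. Denote the result by $T(B)$. It is an inflation of $K$, and its \emph{blocks} (the sets that replace the points of $K$) each consist of a core and at most one extra vertex.

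\begin{proposition}\label{prop-tour}
For every embedding $\varphi$ of $T(B)$ in $T(B')$, each core of $T(B')$ is the image of a core of $T(B)$. Moreover, there is some $\gamma\in\Lambda$ such that $\varphi(e_g)=e_{\gamma g}$ for all $g\in B$.
\end{proposition}

\begin{proof}
Consider a core $Q$ of $T(B)$. The vertices of $Q$ that are sent into any given block form an interval of $Q$. Since $Q$ is simple, its image either lies in one block or meets each block at most once. In the second case $Q$ would embed in $K$. This is impossible, because $K$ is covered by three transitive subtournaments.

Thus $\varphi(Q)$ lies in one block. It does not contain an extra vertex, since this would be beaten by all of the others. So $\varphi(Q)$ is the core of that block, and it has the same type as $Q$.

It follows that $\varphi$ induces a self-embedding of $K$ which maps each of $X$, $Y$ and $Z$ into itself. Such a map is a self-embedding of $G(\emptyset)$. By Proposition~\ref{prop-rigid} it is a bijection, and it acts on the cells as translation by some $\gamma$. This proves the first assertion.

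As the cores of $T(B')$ are now used up, for each $g\in B$ we have $\varphi(e_g)=e_h$ for some $h\in B'$. By~\eqref{eq-adj}, the arcs between $e_g$ and the core at $u_1(y)$ record whether $y<g$. Therefore $y<g$ if and only if $\gamma y<h$, for every $y\in\Lambda$. This forces $h=\gamma g$.
\end{proof}

Translations are automorphisms of $K$ that preserve $X$, $Y$ and $Z$. Combining this with Proposition~\ref{prop-tour}, we see that (R1)--(R3) hold with $T(B)$ in place of $R(B)$. Theorem~\ref{thm-set} then applies as before.

\begin{theorem}\label{thm-tour}
For every $k\ge1$, the countable tournament $T(A)$ has exactly $k$ siblings.
\end{theorem}

\section{Conclusion}

Thomass\'e's conjecture holds for posets of width one by~\cite{lpw}, and it fails for posets of width three by Theorem~\ref{thm-perm}. We have not been able to decide the case of width two, or the companion case of bipartite permutation graphs. Our construction does not seem to adapt to them. Lemma~\ref{lem-squeeze} depends on cycles of cells, and each of the three small cycles in Figure~\ref{fig-grid} contains a decreasing sequence of length three.

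Finally, the order on $\Lambda$ is not scattered, that is, it contains a copy of the rationals. It would be interesting to know whether a permutation can have exactly two siblings when both of its orders are scattered.

\end{document}
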